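\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptionA}{A}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\ov}{\overline}
\newcommand{\wS}{\widetilde S}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[The optimal exponent in the invariance principle]{The optimal exponent in the invariance principle for the capacity of the range\\ of stable random walks}
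\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best exponent of the error in the almost sure invariance principle for the capacity of the range of a symmetric $\alpha$-stable random walk in $\ZZ^d$, for every value of $\rho=d/\alpha>5/2$. It equals $(11-4\rho)/(8\rho-18)$ if $\rho<11/4$, and zero otherwise. The walk need not admit one-step loops. We also find the best exponent in $L^p$, and obtain the exponent $(2-\rho)_+/(2\rho-2)$ for the cardinality of the range when $\rho>3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_n=X_1+\dots+X_n$ in $\ZZ^d$ with independent and identically distributed steps, and write $\cR_n=\{S_0,\dots,S_n\}$ for its range. When the walk is transient, a finite set $A\subset\ZZ^d$ has capacity
\[
\Capa(A)=\sum_{x\in A}\Prob(\tau_A^x=\infty),\qquad \tau_A^x=\inf\{n\ge1:x+S_n\in A\}.
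\]
We put $\cC_n=\Capa(\cR_n)$, and $\ov Z=Z-\E Z$ for any integrable $Z$.

This article asks how closely a Brownian path can follow $\ov\cC_n$. Cygan, Sandri\'c and \v Sebek \cite[Theorem 1.1]{CSS} achieved the error $O(\sqrt n)$ for symmetric $\alpha$-stable walks with $d/\alpha>5/2$ and $\Prob(X_1=0)>0$. We remove the last condition and determine the smallest possible exponent for all $d/\alpha>5/2$.

The study of $|\cR_n|$ goes back to Dvoretzky and Erd\H os \cite{DE}. Its fluctuations were described by Jain and Orey \cite{JO} for strongly transient walks, by Le Gall \cite{LG} in the plane, and by Le Gall and Rosen \cite{LGR} for stable walks; see \cite{Bac} for functional versions. Almost sure invariance principles are due to Hamana \cite{Ham} for $d\ge4$, to Bass and Kumagai \cite{BK} for $d=3$, and to Bass and Rosen \cite{BR} for $d=2$. The stable case with $d/\alpha>3/2$ is \cite[Theorem 1.3]{CSS}, again with error $O(\sqrt n)$.

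For the capacity, the law of large numbers is in \cite{JO}. Limit laws for the simple random walk were found by Asselah, Schapira and Sousi \cite{ASS,ASS4} for $d\ge6$ and $d=4$, and by Schapira \cite{Sch} for $d=5$. The central limit theorem for stable walks with one-step loops is in \cite{CSSclt}, where the removal of the loop condition is left open. Dembo and Okada \cite{DO} proved laws of the iterated logarithm for the simple random walk, using the Skorohod embedding when $d\ge5$; see also \cite{AO,AP}. We know of no earlier work which identifies the optimal exponent for either process.

\subsection*{Assumptions and main results}
Our only hypothesis on the walk is the following.

\begin{assumptionA}
The walk is symmetric and the support of $X_1$ generates $\ZZ^d$. For some $\alpha\in(0,2]$ and some function $b$, regularly varying of index $1/\alpha$, the vector $S_n/b(n)$ converges in law to a non-degenerate $\alpha$-stable vector in $\mathbb R^d$.
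\end{assumptionA}

Throughout, $\rho=d/\alpha$, and Brownian motions are standard and may be defined on an enlarged probability space.

\begin{theorem}\label{T1}
Assume \textbf A and $\rho>5/2$. Then $\sigma^2=\lim_n\Var(\cC_n)/n$ exists and is positive. Set
\[
\vartheta=\frac{(11-4\rho)_+}{8\rho-18}.
\]
\begin{enumerate}
\item[(i)] For every $\gamma>\vartheta$ there is a Brownian motion $B$ such that
\[
\ov\cC_n-\sigma B_n=O(n^\gamma)\quad\text{a.s.}
\]
\item[(ii)] For every $\gamma<\vartheta$ and every Brownian motion $B$,
\[
\limsup_{n\to\infty}n^{-\gamma}|\ov\cC_n-\sigma B_n|=\infty\quad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

The exponent $\vartheta$ decreases from $1/2$ to $0$ as $\rho$ goes from $5/2$ to $11/4$. In particular, for the simple random walk in $d\ge6$ the error is $O(n^\gamma)$ with any $\gamma>0$. In $L^p$ the threshold is the same but the exponent is different.

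\begin{theorem}\label{T2}
Assume \textbf A and $\rho>5/2$, and let $p\ge2$. If $\gamma>(11/2-2\rho)_+$, then for each $n$ there is a Brownian motion $B$ such that
\[
\Big\|\max_{k\le n}|\ov\cC_k-\sigma B_k|\Big\|_p\le Cn^\gamma ,
\]
with $C$ independent of $n$. If $\rho<11/4$, this is false for every $\gamma<11/2-2\rho$.
\end{theorem}

For the cardinality we prove the following.

\begin{theorem}\label{T3}
Assume \textbf A and $\rho>3/2$, and let $\tilde\sigma^2=\lim_n\Var(|\cR_n|)/n$. For every $\gamma>(2-\rho)_+/(2\rho-2)$ there is a Brownian motion $B$ such that
\[
\ov{|\cR_n|}-\tilde\sigma B_n=O(n^\gamma)\quad\text{a.s.}
\]
\end{theorem}

All three exponents are below $1/2$, so the classical laws for Brownian motion carry over.

\begin{corollary}
Under the assumptions of Theorem \ref{T1}, almost surely,
\[
\limsup_{n\to\infty}\frac{\pm\ov\cC_n}{\sqrt{2n\log\log n}}=\sigma,\qquad
\liminf_{n\to\infty}\frac{\max_{k\le n}|\ov\cC_k|}{\sqrt{n/\log\log n}}=\frac{\pi\sigma}{\sqrt8}.
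\]
Under the assumptions of Theorem \ref{T3}, the same holds for $|\cR_n|$ with $\tilde\sigma$.
\end{corollary}

These laws are stated in \cite{CSS}, with the last constant printed as $\pi/8$. Note that an error of order $\sqrt n$ is too large to transfer the second one.

Our results leave three points open. We determine exponents, not logarithmic factors. We do not treat the capacity for $\rho\le5/2$. Finally, the exponent in Theorem \ref{T3} is optimal for $\rho\ge2$, but we do not claim this for $3/2<\rho<2$.

The exponent $\vartheta$ arises as follows. For $\rho<3$, two adjacent stretches of $M$ steps interact by an amount of order $M^{3-\rho}$. We show that the capacity contains a Brownian component which is independent of this interaction. The interaction is hard to detect in that noise, and removing it costs only $(M^{3-\rho})^2/\sqrt M=M^{11/2-2\rho}$. This gives Theorem \ref{T2}. On $[0,n]$, the errors made at scales above $M=n^{1/(4\rho-9)}$ are small in total variation, so they can be ignored almost surely. The error at this critical scale is $n^\vartheta$. Below it, the correlation between neighboring increments can be detected, which gives the lower bound.

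Several ingredients are adapted from earlier work. The dyadic decomposition comes from \cite{LG,ASS}, and the comparison of the interaction with a double sum of the Green function is modeled on \cite{ASS4}. Our local resampling is a variant of the double backtracks of \cite{ASS}. The Gaussian coupling follows the dyadic idea of Koml\'os, Major and Tusn\'ady \cite{KMT}, combined with a transport inequality of Peyre \cite{Pey} and Ledoux \cite{Led}. Conditioning to create independence appears in \cite{BLW}. We also use forward and backward martingales as in \cite{LZ}, stochastic localization \cite{Eld}, a bond representation in the manner of \cite{FK}, and a positivity argument of Ginibre type \cite{Gin}.

Section \ref{S2} proves Theorems \ref{T1} and \ref{T2}, and Section \ref{S3} proves Theorem \ref{T3}. The appendix (Section \ref{S4}) contains the results on Gaussian couplings.

\section{The Capacity Process}\label{S2}

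Let $\mu$ be the law of $X_1$, $p_t=\mu^{*t}$ and $G=\sum_{t\ge0}p_t$. Let $\phi$ be the characteristic function of $\mu$, $\psi=1-\phi$ and $\psi_*=1-|\phi|$. Fourier integrals are taken over $[-\pi,\pi]^d$ with normalized Lebesgue measure. We fix
\[
H\in(1/4,1/2)\ \text{ with }\ H>3-\rho,\qquad \theta=2H-1/2 .
\]
By \cite[Proposition 2.4]{LGR}, $\int\phi^{2t}=p_{2t}(0)\le Cb(t)^{-d}$. This bounds the measure of $\{\psi_*\le1/t\}$ and gives
\begin{equation}\label{heat}
\|p_t\|_\infty\le\int|\phi|^t\le\int e^{-t\psi_*}\le C(1+t)^{H-3}.
\end{equation}
In particular $\E G(S_t)\le C(1+t)^{H-2}$ and $\int\psi^{-2}=\|G\|_2^2<\infty$.

For an interval of times $I$ we write $X(I)=\sum_{t\in I}X_t$ and $\cC(I)=\Capa\{S_t:t\in I\}$. Since $|\cC_k-\cC(0,k]|\le1$, we work with $\cC(0,k]$. For adjacent intervals we put
\[
V(I,J)=\cC(I)+\cC(J)-\cC(I\cup J).
\]

The parameter $n$ is large, and all intervals have length $O(n^2)$. We write $Z\prec a$, or $Z=O_\prec(a)$, if
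\[
\|Z\|_p\le C_{p,\eta}\,n^\eta a\qquad\text{for all }p\ge1,\ \eta>0,
\]
uniformly in all other indices. A quantity is \emph{negligible} if it is $\prec n^{-D}$ for every $D$. The relation $\prec$ is stable under products, conditional expectations and maxima of polynomially many terms. If $Z\prec a$, truncating $Z$ at a suitable level $n^{o(1)}a$ changes it negligibly.

For random paths, $Y\approx_aY'$ means that their laws can be coupled so that $\|Y-Y'\|_\infty\prec a$. By a diagonal argument, the coupling may be allowed to depend on $p$ and $\eta$. Successive couplings are glued along their common marginal.

\subsection*{The interaction of two parts of the walk}
For $\ell=1,2,4,\dots$ let $G_\ell=\sum_{t=\ell-1}^{2\ell-2}p_t$. Then
\begin{equation}\label{Gl}
G=\sum_\ell G_\ell,\quad \|G_\ell\|_1=\ell,\quad\|G_\ell\|_\infty\le C\ell^{H-2},\quad G*G_\ell\le\ell\sum_{\ell'\ge\ell}G_{\ell'} .
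\end{equation}

\begin{lemma}\label{Lpot}
Let $S'$ be an independent copy of $S$, $h_\ell=\sum_{s\in I}G_\ell(\cdot-S'_s)$ and $h=\sum_\ell h_\ell$. For $\ell\le n^2$, and for any partition of $J$ into intervals $J_i$ of length at most $k$,
\[
\sup_x\sum_{t\in J}h_\ell(x+S_t)\prec\ell^H,\qquad
\sup_x\sum_i\Big(\sum_{t\in J_i}h(x+S_t)\Big)^2\prec k^{2H}.
\]
\end{lemma}

Because of the supremum over $x$, the lemma also applies to the parts of a single walk in two disjoint intervals.

\begin{proof}
For $f\ge0$ and an integer $p$, ordering the times and using the Markov property gives
\[
\sum_x\E\Big(\sum_{t\in J}f(x+S_t)\Big)^p\le p!\,|J|\,\|f\|_1\|G*f\|_\infty^{p-1}.
\]
Take $f=G_\ell$ and $p$ large. By \eqref{Gl}, $\|h_\ell\|_\infty\prec\ell^{H-1}$. The terms with $\ell>n^2$ may be merged into one, which satisfies both this bound and the first claim deterministically, with $\ell=n^2$. Hence $\|G*h_\ell\|_\infty\prec\ell^H$, and the choice $f=h_\ell$, conditionally on $S'$, proves the first claim. It follows that
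\[
\sup_x\sum_i\Big(\sum_{t\in J_i}h_\ell(x+S_t)\Big)^2\prec\min(\ell^H,k\ell^{H-1})\,\ell^H\le k^{2H}.
\]
There are $O(\log n)$ values of $\ell$, so the second claim follows.
\end{proof}

\begin{lemma}\label{Lgreen}
There is $\kappa=\kappa_n\in[c,2]$, with $c>0$, such that for adjacent intervals
\[
V(I,J)=\kappa\sum_{s\in I}\sum_{t\in J}G(S_t-S_s)+O_\prec(1).
\]
\end{lemma}

\begin{proof}
Put $e_A(x)=\mathbf 1_A(x)\Prob(\tau^x_A=\infty)$. Then $h_A=G*e_A$ is the probability of hitting $A$. Let $A,A'$ be the ranges on $I,J$, and $\chi=\langle e_A,h_{A'}\rangle=\langle e_{A'},h_A\rangle$. From $\Capa(A)=\langle e_{A\cup A'},h_A\rangle$ and its analogue for $A'$ we get
\[
V(I,J)=\sum_{A'}e_{A\cup A'}h_A+\sum_{A\setminus A'}e_{A\cup A'}h_{A'} .
\]
On $A'$ we have $0\le e_{A'}-e_{A\cup A'}\le h_A$, and symmetrically on $A$. Also $h_{A'}=1$ on $A\cap A'$. Thus, by Lemma \ref{Lpot} with $k=1$,
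\[
|V(I,J)-2\chi|\le\sum_{A'}h_A^2+\sum_Ah_{A'}^2\prec1 .
\]

Let $h\ge0$ be independent of the walk in $J$ and bounded by the function $h$ of Lemma \ref{Lpot}. We claim that for some $c_n\in[0,1]$,
\begin{equation}\label{claim}
\sup_x\Big|\langle e_{A'},h(x+\cdot)\rangle-c_n\sum_{t\in J}h(x+S_t)\Big|\prec1 .
\end{equation}
Applying this first to $A'$ and then to $A$ proves the lemma with $\kappa=2c_n^2$.

Extend the walk in $J$ to a two-sided walk with fresh steps. For an interval $W\ni t$ put
\[
e_t^W=\mathbf 1\{S_u\ne S_t\text{ for all }u\in W,\ u>t\}\;e_{\{S_u:u\in W\}}(S_t).
\]
Then $\langle e_{A'},h\rangle=\sum_{t\in J}e_t^Jh(S_t)$. Adding a set of times $W'$ to $W$ lowers $e_t^W$ by at most $2\sum_{u\in W'}G(S_u-S_t)$. Write $e_t^{(k)}$ for the case $W=[t-k,t+k]$. Let $k_*=O(n^2)$ be a power of two exceeding all interval lengths, and $c_n=\E e_0^{(k_*)}$. By Cauchy--Schwarz and Lemma \ref{Lpot} we may replace $e_t^J$ by $e_t^{(k_*)}$. As $e_t^{(0)}$ is constant, it remains to treat
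\[
D_t=e_t^{(\lfloor k/2\rfloor)}-e_t^{(k)},\qquad k=1,2,4,\dots,k_* .
\]

Split $\ov D_t=D_t^++D_t^-$, where $D_t^+=D_t-\E[D_t\mid X_u,u\le t]$. Cut $J$ into intervals $Q$ of length $k$. Lemma \ref{Lpot}, applied to the halves of $Q$, and the bound $\sum_{u>k/2}\E G(S_u)\le Ck^{H-1}$ give $\sum_{t\in Q}(D_t^\pm)^2\prec1$.

Along every second $Q$, the sums $\sum_{t\in Q}h(x+S_t)D_t^+$ are martingale differences. The same holds for $D^-$ in reversed time, if the walk is anchored at its last position instead of its first. This change of anchor has no effect once we sum over $x$. The inequalities of Burkholder and Cauchy--Schwarz therefore give
\[
\sum_x\E\Big|\sum_th(x+S_t)D_t^\pm\Big|^p\le C_p\,\E\Big[\max_Q\Big(\sum_{t\in Q}(D_t^\pm)^2\Big)^{p/2}\sum_x\Big(\sum_th(x+S_t)^2\Big)^{p/2}\Big].
\]
The last sum over $x$ is at most $|J|\,|I|^2\|G\|_2^2\sup_x(\sum_th(x+S_t)^2)^{p/2-1}$. Lemma \ref{Lpot} and a large $p$ yield \eqref{claim}.

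Finally, $\E\cC(0,n]\le nc_n+O(n^H)$, while $\liminf_n\E\cC_n/n>0$ for symmetric strongly transient walks \cite[Section 2]{CSSclt}. So $c_n$ stays away from zero.
\end{proof}

The two lemmas give $V(I,J)\prec\min(|I|,|J|)^H$. If an interval is halved repeatedly, the interactions at each level are independent. Hence, when $I$ is cut into intervals $I_i$ of length $q$, and $|I|$ and $q$ are powers of two,
\begin{equation}\label{mom}
\ov\cC(I)=\sum_i\ov\cC(I_i)+O_\prec\big((|I|/q)^{1/2}q^H\big),\qquad \ov\cC(I)\prec|I|^{1/2}.
\end{equation}

\subsection*{A resampled walk}
Fix $z\neq0$ with $\mu(z)>0$, and a large power of two $\ell_0$. Divide time into \emph{groups} of $2\ell_0$ steps. A group is \emph{flexible} if, up to a common sign, its steps form one of the two equally likely patterns
\[
(z,-z,\dots,z,-z),\qquad(z,\dots,z,-z,\dots,-z),
\]
each containing $z$ exactly $\ell_0$ times. In every flexible group we keep the sign and redraw the pattern with a fair coin. The resulting walk $\wS$ has the law of $S$ and agrees with $S$ at the ends of groups.

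\begin{lemma}\label{Lres}
Let $I,J$ be adjacent unions of groups. If $\ell_0$ is large enough, then
\[
\E\Var(\cC(I)\mid\wS)\ge c|I|.
\]
Moreover, Lemma \ref{Lgreen} remains true if, in the double sum, $S$ is replaced by $\wS$ on $J$, or on both intervals.
\end{lemma}

\begin{proof}
Given $\wS$, the patterns of $S$ are independent fair bits. For a flexible group $g$, let $\partial_g$ be the gain in capacity when the first pattern is changed to the second. By Bessel's inequality, the conditional variance is at least $\frac14\sum_g\E[\partial_g\mid\wS]^2$. So it suffices to bound $\E[\partial_g\mid g\text{ flexible}]$ from below.

Let $A$ be the range with the first pattern in $g$. The second pattern visits all of $A$ and also a point $y$ at $\pm\ell_0z$ from the start of the group. Hence
\[
\partial_g\ge e_{A\cup\{y\}}(y)\,(1-h_A(y))\ge\big(G(0)^{-1}-h_A(y)\big)_+^2 .
\]
The mean of $h_A(y)$ is at most $2G*G(\ell_0z)+G(\ell_0z)+G((\ell_0-1)z)$. This tends to zero by the Riemann--Lebesgue lemma, which proves the first claim.

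For the second, let $h=\sum_{s\in I}G(\cdot-S_s)$. Exchanging $S$ and $\wS$ in one group of $J$ preserves their joint law and changes the sign of that group's contribution to $\sum_{t\in J}(h(S_t)-h(\wS_t))$. By Khintchine's inequality and Lemma \ref{Lpot}, this sum is $\prec1$. The same argument applies to $I$.
\end{proof}

\subsection*{Scales and Gaussian approximation}
Fix a small $\varepsilon>0$ and a power of two $L\in[n^\varepsilon,2n^\varepsilon]$. Let $m$ be the smallest even power of $L$ such that
\[
\delta:=m^{1/4+H/2}\le\sqrt m\,L^{-10}.
\]
Put $m_r=mL^r$ for $0\le r\le R$, where $R\le1/\varepsilon+1$ is minimal with $m_R\ge n$. We divide time into \emph{pieces} of length $\sqrt m$, into \emph{cells} of length $m$, and into \emph{$r$-blocks} of length $m_r$. Paths are observed only at multiples of $m$. In between, the capacity and Brownian motion move by $O_\prec(m)$.

In the expression $m^C$, the constant $C$ may change from line to line but never depends on $\varepsilon$. Thus $m^C=n^{O(\varepsilon)}$ is a harmless factor.

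The next lemma, proved in the appendix, says that errors made in separate blocks do not accumulate.

\begin{lemma}\label{Lgauss}
Let $(B_j,e_j)$, $1\le j\le L$, be independent pairs. Assume that $B_j$ is a Brownian motion run for time $v$ and observed on a fixed regular grid, with endpoint $g_j$, and that $\E e_j=0$ and $|e_j|\le\Delta\le\sqrt v\,L^{-3}$. Set $a_j=\E[e_jg_j]/v$.

Concatenate the paths $B_j$, adding a jump $e_j$ at the end of the $j$th. For $p\ge2$, the result can be coupled with the concatenation of the paths $(1+a_j)B_j$ so that their uniform distance has $L^p$ norm at most $C_p\Delta L^{1/p}\log^2L$.
\end{lemma}

\begin{lemma}\label{Lind}
Let $Y^r$ be centered processes on $[0,m_r]$, and let $\delta_0\le\dots\le\delta_R$ satisfy $\delta_r\le\sqrt{m_r}\,L^{-4}$. Suppose that $Y^0\approx_{\delta_0}\sigma_0B$ with $\sigma_0\ge c>0$, and that $Y^{r+1}$ is $\approx_{\delta_{r+1}}$ the concatenation of $L$ independent copies of $Y^r$. Then
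\[
Y^r\approx_{\delta_r}\sigma_rB,\qquad|\sigma_{r+1}-\sigma_r|\prec\delta_r/\sqrt{m_r}.
\]
\end{lemma}

\begin{proof}
Take $L$ independent copies of the coupling at level $r$. At a cost $\prec\delta_r$, replace the error path in each block by a jump equal to its final value. Truncate these jumps at $n^{o(1)}\delta_r$ and center them again. Lemma \ref{Lgauss} applies, and all the $a_j$ are equal. The number of levels is bounded.
\end{proof}

\subsection*{An independent Brownian component}
Call $x$ \emph{rare} if $\mu(x)<m^{-C_0}$. Since $\E|X_1|^{\alpha/2}<\infty$, we can fix $C_0$ so that a piece contains a rare step with probability at most $1/m$. A piece is \emph{marked} if it contains a rare step, or if an independent coin with success probability $1/m$ says so. The marks are the same for $S$ and $\wS$. The law of a piece, given that it is marked, has density between $1/2$ and $m$ with respect to its original law.

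To cell $j$ we attach independent standard normal variables $U_{j,1},\dots,U_{j,R}$. The \emph{data} are the steps of $\wS$, the marks and the $U_{j,i}$. A function of the data in an interval is \emph{even} if it is unchanged when all steps in that interval change sign. Let $\cT$ be generated by the marks, the $U_{j,i}$, and the steps of $\wS$ in the unmarked pieces, each piece being known only up to sign.

For a union of cells $I$ put
\[
\Gamma(I)=\kappa\sum G(\wS_t-\wS_s),\qquad F(I)=\cC(I)+\Gamma(I),
\]
where the sum runs over $s<t$ in different cells of $I$. By Lemma \ref{Lres},
\begin{equation}\label{Fadd}
F(I\cup J)=F(I)+F(J)+O_\prec(1).
\end{equation}
For a block $Q$ write $\langle Q\rangle_t=|Q\cap(0,t]|/|Q|$.

\begin{proposition}\label{Pnoise}
There are $\omega\ge c(\varepsilon)>0$ and a Brownian motion $B$, independent of the data, such that for $t\le m_R$,
\begin{equation}\label{extr}
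\ov F(0,t]=\sqrt\omega\,B_t+\sum_{j\le t/m}T_j+\sum_Q\xi_Q\langle Q\rangle_t+O_\prec(\delta).
\end{equation}
Here $T_j$ is a fixed centered $\cT$-measurable function of the data in cell $j$, and it is $\approx_\delta$ a centered normal variable. The last sum runs over all $r$-blocks with $r<R$. Each $\xi_Q$ is a centered even function of the data in $Q$, the function depending only on $r$, and $|\xi_Q|\le n^{o(1)}\delta$.
\end{proposition}

\begin{proof}
We prove \eqref{extr} on $[0,m_r]$ by induction on $r$. At stage $r$ we use only $i$-blocks with $i<r$, the variance $\omega_r=2^{-r}\omega_0$, and
\[
T_j=T_j^0+\sum_{i=1}^r\sqrt{\omega_im}\;U_{j,i}.
\]

Let $r=0$. For the $i$th piece $I_i$ of the cell put $\zeta_i=\ov\cC(I_i)\mathbf 1\{I_i\text{ unmarked}\}$. The number of marked pieces is $\prec1$. So \eqref{mom} gives $\ov\cC(0,m]=\sum_i\ov\zeta_i+O_\prec(\delta)$. Let $T^0_1$ be the conditional mean of $\sum_i\ov\zeta_i$ given the data. It is $\cT$-measurable.

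Conditionally on the data, apply the Skorohod embedding to the variables $\zeta_i-\E[\zeta_i\mid\text{data}]$. The Brownian motion is then independent of the data. The $\sqrt m$ embedding times are i.i.d.\ and $\prec\sqrt m$, so their sum is $\omega_0m+O_\prec(m^{3/4})$ for some $\omega_0$. By Lemma \ref{Lres}, $\omega_0\ge c$. The resulting error is $\prec m^{3/8}\le\delta$. The same embedding shows that $T_1^0$ is $\approx_\delta$ a normal variable.

Now suppose the claim holds at stage $r$. Changing the signs of all steps with probability $1/2$, we may assume that the coupling is invariant under this change. Take $L$ independent copies, on blocks $Q_1,\dots,Q_L$, and let $\cG$ be generated by their data. By \eqref{Fadd}, concatenating them costs $O_\prec(L)$, and $L\le\delta$.

As in Lemma \ref{Lind}, replace the error on $Q_j$ by a centered truncated jump $e_j$, and put $\xi'_j=\E[e_j\mid\cG]$. Apply Lemma \ref{Lgauss} conditionally on $\cG$ to the jumps $e_j-\xi_j'$, choosing optimal couplings measurably. Up to $O_\prec(\delta)$, the Brownian paths together with these jumps become
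\[
\sqrt{\omega_r}\,(1+a_j)B^\circ\quad\text{on }Q_j ,
\]
where $B^\circ$ is independent of $\cG$. Both $a_j$ and $\xi_j'$ are even functions of the data in $Q_j$, and $|a_j|\le n^{o(1)}\delta/\sqrt{m_r}$.

Define $a_j'$, of the same order, by $(1+a'_j)^2=2(1+a_j)^2-1$. The last path can be realized as
\[
\sqrt{\omega_{r+1}}\,B+\sqrt{\omega_{r+1}}\,(1+a'_j)B^\bullet\quad\text{on }Q_j,
\]
with $B$, $B^\bullet$ and $\cG$ independent. Take the increments of $B^\bullet/\sqrt m$ as the variables $U_{\cdot,r+1}$. The path $a_j'B^\bullet$ moves by $O_\prec(\delta)$ on $Q_j$. So we may replace it, and the jump $\xi'_j$, by $\xi_{Q_j}\langle Q_j\rangle_t$, where
\[
\xi_{Q_j}=\xi_j'+\sqrt{\omega_{r+1}m}\;a'_j\sum_{\text{cells }i\subset Q_j}U_{i,r+1}.
\]
Truncating and centering this variable completes the induction.
\end{proof}

Split $\sqrt\omega\,B$ into two independent parts $\sqrt{\omega/2}\,B+\sqrt{\omega/2}\,B'$. For $t\le m_r$ define
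\[
Y^r(t)=\sqrt{\omega/2}\,B_t+\sum_{j\le t/m}T_j+\sum_{|Q|<m_r}\xi_Q\langle Q\rangle_t-\ov\Gamma(0,t].
\]
Then
\begin{equation}\label{rep}
\ov\cC(0,t]=\sqrt{\omega/2}\,B'_t+Y^R(t)+O_\prec(\delta),\qquad B'\text{ independent of }(\wS,Y^R).
\end{equation}

\subsection*{Removing the interaction}
Fix $r<r'\le R$ and put $M=m_r$. On $[0,m_{r'}]$, let $Y^\oplus$ be the concatenation of the independent copies of $Y^r$ carried by the $r$-blocks. Let $\Xi(t)$ be the part of $\Gamma(0,t]$ coming from pairs of times in different $r$-blocks. Write $\|f\|_M$ for the largest oscillation of a path $f$ over an $r$-block.

\begin{proposition}\label{Phide}
The laws of $Y^\oplus-\ov\Xi$ and $Y^\oplus$ can be coupled so that the difference $f$ satisfies $\|f\|_M\prec m^CM^\theta$.
\end{proposition}

\begin{proof}
Only $\wS$ appears in this proof, and we denote it by $S$. Put $Z_\tau=Y^\oplus-\tau\ov\Xi$ for $\tau\in[0,1]$. By Lemma \ref{Ltrans}(a), it suffices to bound $\|\E[\ov\Xi\mid Z_\tau]\|_M$. The increment of $\Xi$ from the left end $t_0$ of an $r$-block to a time $t_1\le t_0+M$ is $\kappa$ times the sum, over dyadic $K$, of
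\[
\Psi=\sum_{\substack{s\le t_0<t\le t_1\\ K\le t-s<2K}}G(S_t-S_s)\prec(K\wedge M)^H .
\]
So we must prove
\begin{equation}\label{goal}
\E[\ov\Psi\mid Z_\tau]\prec m^CM^\theta,
\end{equation}
and we may assume $K\ge m^3$. We shall prove this with a larger $\sigma$-field in place of $\sigma(Z_\tau)$.

\smallskip
\emph{Step 1: the observations.}
Up to a constant, the increment of $Z_\tau$ over cell $j$ is $T_j+\sum_ka_{k,j}$ plus an independent normal variable of variance $\omega m/2$. Here $k$ runs over $N_0=O(\log n)$ powers of two. The variable $a_{k,j}$ is the sum of:
\begin{itemize}
\item the terms $-\kappa G(S_t-S_s)$, each with its weight $1$ or $\tau$, where $t$ is in cell $j$ and $s$ is in a cell $i$ with $k\le j-i<2k$;
\item the term $\xi_Q/k$, if cell $j$ lies in a block $Q$ of $k$ cells which appears in $Y^\oplus$.
\end{itemize}
Let $\beta^2=2N_0/(\omega m)$, and consider
\[
O_{k,j}(u)=u\beta a_{k,j}+W_{k,j}(u),\qquad 0\le u\le1,
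\]
with independent Brownian motions $W_{k,j}$. Then $Z_\tau$ can be realized as a function of $\cT$ and the $O_{k,j}(1)$.

Reveal first $\cT$, then the processes with $k=1$ as $u$ runs from $0$ to $1$, then those with $k=2$, and so on. Let $\nu_{k,u}$ be the conditional law of the steps at stage $(k,u)$. By Bayes' formula and It\^o's formula, $\nu_{k,u}(\Psi)$ is a martingale in $u$ with quadratic variation $\beta^2\sum_j\Cov_{\nu_{k,u}}(\Psi,a_{k,j})^2\,du$. Since $\beta\le1$, the Burkholder--Davis--Gundy inequality gives, for $p\ge2$,
\begin{equation}\label{BDG}
\|\E[\ov\Psi\mid Z_\tau]\|_p\le\|\E[\ov\Psi\mid\cT]\|_p+C_p\sum_k\sup_u\Big(\sum_j\|\Cov_{\nu_{k,u}}(\Psi,a_{k,j})\|_p^2\Big)^{1/2}.
\end{equation}

Under $\nu^0=\Prob(\,\cdot\mid\cT)$ the pieces are independent and symmetric. For any interval $J'$ inside a cell,
\begin{equation}\label{cell}
\nu^0\big(1-\cos(\lambda\cdot X(J'))\big)\le m^C\psi(\lambda).
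\end{equation}
Indeed, a step $x$ which is not rare satisfies $1-\cos(\lambda\cdot x)\le m^{C_0}\psi(\lambda)$, a marked piece has density at most $m$, and
\begin{equation}\label{cos}
1-\cos(y_1+\dots+y_q)\le q\sum_i(1-\cos y_i).
\end{equation}
A marked piece also has density at least $1/2$. So the characteristic function of its displacement has modulus at most $1-\psi_*/2$. We work on the $\cT$-measurable event that any $m$ consecutive cells contain a marked piece. Its complement has negligible probability.

\smallskip
\emph{Step 2: the conditional law.}
Fix $(k,u)$. Group the observations of each scale $k'\le k$ according to dyadic intervals $Q$ of $k'$ cells. After normalization, each group is a vector $A+N$, with $N$ standard normal. The vector $A$ is an even function of the data in a \emph{window}, formed by $Q$ and the preceding $2k'$ cells. By Lemma \ref{Lpot},
\[
|A|\prec(m^H+\delta)/\sqrt m\le2L^{-10}.
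\]
The measure $\nu_{k,u}$ is $\nu^0$ tilted by the likelihoods $\exp(\langle A,y\rangle-|A|^2/2)$, where $y$ is the observed vector.

Replace $A$ by zero when $|A|>L^{-2}$, and then clip each likelihood to $[1-1/L,1+1/L]$. By the Gaussian tail bound, this changes the joint measure of steps and observations negligibly in total variation. The resulting tilted probability measure $\nu$ is therefore at negligible total variation distance from $\nu_{k,u}$. All our functions are polynomially bounded, so we may use $\nu$ instead. From now on the likelihoods are the clipped ones.

For a union of consecutive cells $J$, let $\nu_J$ be the law $\nu^0$ on $J$, tilted by the likelihoods whose windows lie in $J$. It is symmetric. Each cell boundary is crossed by $O(\log n)$ windows. Hence, with $\varrho=L^{-1/2}$ and for adjacent $J_1,J_2$,
\begin{equation}\label{cut}
(1-\varrho)\,\nu_{J_1}\otimes\nu_{J_2}\le\nu_{J_1\cup J_2}\le(1+\varrho)\,\nu_{J_1}\otimes\nu_{J_2}.
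\end{equation}

\smallskip
\emph{Step 3: a priori bounds.}
Let $\hat\nu_J$ be the characteristic function of $X(J)$ under $\nu_J$. It is real. By \eqref{cut},
\[
1-\hat\nu_{J_1\cup J_2}\le(1+\varrho)\big((1-\hat\nu_{J_1})+(1-\hat\nu_{J_2})\big),\qquad
|\hat\nu_{J_1\cup J_2}|\le\varrho+(1-\varrho)|\hat\nu_{J_1}\hat\nu_{J_2}| .
\]
We iterate these along a repeated halving, which has depth $O(\log n)$. The first inequality, with \eqref{cell}, \eqref{cos} and \eqref{cut}, gives for every interval $J'$
\begin{equation}\label{ap1}
\nu\big(1-\cos(\lambda\cdot X(J'))\big)\le m^C|J'|\psi(\lambda).
\end{equation}
For the second we use $(1-w+wx)(1-w+wy)\le1-w+wxy$, valid for $w,x,y\in[0,1]$. It shows that $1-|\hat\nu_J|$ is at least half of the same quantity under $\nu^0$. So if $J$ consists of $\ell\ge m$ cells, the marked pieces give
\[
|\hat\nu_J|\le\exp\big(-c\min(1,\ell\psi_*/m)\big).
\]
By \eqref{heat}, for $N\ge\frac13\log^2n$ disjoint intervals $J_i$ of at least $\ell$ cells each,
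\begin{equation}\label{ap2}
\prod_i|\hat\nu_{J_i}|\le\Phi,\qquad\text{where $\Phi$ is deterministic and }\int\Phi\le m^C(N\ell)^{H-3}.
\end{equation}

Cutting $J$ into about $\log^2n$ parts costs at most a factor $2$ in \eqref{cut}. Fourier inversion then gives
\[
\sup_x\nu_J(X(J)=x)\le m^C|J|^{H-3},
\]
a bound which is trivial for short $J$. With \eqref{Gl} we obtain $\sup_y\nu_J(G(y+X(J)))\le m^C|J|^{H-2}$.

If $t-s\ge8m$, then $(s,t]$ contains two disjoint unions of cells $J_1,J_2$, each of length at least $(t-s)/4$. Any interval $J'$ splits into two parts, each disjoint from $J_1$ or from $J_2$. By \eqref{cut} we can make the avoided interval independent of everything else, at the cost of a factor $2$. With \eqref{cos} and \eqref{ap1} this gives
\begin{align*}
\nu\big(G(S_t-S_s)\big)&\le m^C(t-s)^{H-2},\\
\nu\big(G(S_t-S_s)(1-\cos(\lambda\cdot X(J')))\big)&\le m^C(t-s)^{H-2}|J'|\psi(\lambda).
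\end{align*}
For $t-s<8m$ these follow from \eqref{ap1} and the boundedness of $G$. Summing, and using the bound on $\xi_Q$, we find for $a=a_{k,j}$
\begin{equation}\label{ap3}
\nu(|a|)\le m^Ck^{H-1},\qquad\nu\big(|a|(1-\cos(\lambda\cdot X(J')))\big)\le m^Ck^{H-1}|J'|\psi(\lambda).
\end{equation}

\smallskip
\emph{Step 4: covariances.}
The $\nu$-probability that $\Psi>n^{o(1)}(K\wedge M)^H$ is negligible, because its mean is. So \eqref{ap3} gives
\begin{equation}\label{cov1}
\Cov_\nu(\Psi,a)\prec m^C(K\wedge M)^Hk^{H-1}.
\end{equation}

To do better, cut time into segments of $3km$ cells, with the window of $a$ inside one segment. Each window crosses at most one cut. Let $X,X'$ be independent with law $\nu$, and let $a'$ be the value of $a$ at $X'$. For each cut, the product over both copies of the likelihoods crossing it can be written as $(1-\varrho)+f$, with $0\le f\le2\varrho$. Given $(X,X')$, declare the cuts \emph{open} independently, with probabilities $f/(1-\varrho+f)\le4\varrho$. Segments joined by open cuts form \emph{clusters}.

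Given which cuts are open, the clusters are independent. The law on each cluster is invariant under exchanging $X$ and $X'$, and under changing the sign of $X$. A cluster consisting of one segment $J$ has law $\nu_J\otimes\nu_J$. Outside an event of negligible probability:
\begin{itemize}
\item every cluster has at most $\log n$ segments;
\item in every run of at least $\log^2n$ segments, at least half are clusters by themselves.
\end{itemize}

Let $\mathcal K$ be the cluster containing the window of $a$. We have $\Cov_\nu(\Psi,a)=\E[\Psi(X)(a-a')]$. By the exchange symmetry, the conditional mean of this product vanishes if $\Psi$ does not depend on the steps in $\mathcal K$. As $\Psi$ depends on an interval of length at most $4K$, the covariance is negligible for all but $m^C(K+k)$ values of $j$.

Now let $k\le K/m^3$, and take a term $G(S_t-S_s)$ of $\Psi$. By the two symmetries, the conditional mean of $e^{i\lambda\cdot X(s,t]}(a-a')$ equals the conditional mean of
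\[
\big(\cos(\lambda\cdot X(\mathcal K\cap(s,t]))-1\big)(a-a'),
\]
multiplied by the characteristic functions contributed by the other clusters. The interval $(s,t]$ contains at least $cK/(km^2)\ge cm$ segments. By \eqref{ap2}, the latter product is bounded by a function $\Phi$ with $\int\Phi\le m^CK^{H-3}$.

There are at most $\log^2n$ possibilities for $\mathcal K$, each of length at most $m^Ck$. By \eqref{ap1} and \eqref{ap3}, the first factor has absolute mean at most $m^Ck^H\psi(\lambda)$. Since $\hat G=1/\psi$, Fourier inversion gives
\begin{equation}\label{cov2}
\Cov_\nu\big(G(S_t-S_s),a\big)\prec m^Ck^HK^{H-3}.
\end{equation}

\smallskip
\emph{Step 5: summation.}
By \eqref{cov1}, a scale $k>K/m^3$ contributes to \eqref{BDG} an amount
\[
\prec m^C(K\wedge M)^Hk^{H-1/2}\le m^CM^\theta .
\]
The sum $\Psi$ has at most $2K(K\wedge M)$ terms. By \eqref{cov2}, a scale $k\le K/m^3$ contributes
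\[
\prec m^CK(K\wedge M)K^{1/2}k^HK^{H-3}\le m^C(K\wedge M)K^{\theta-1}\le m^CM^\theta .
\]

Finally, $\E[G(S_t-S_s)\mid\cT]$ is the integral of $1/\psi$ times a product of characteristic functions, one for each piece meeting $(s,t]$. Resampling the data of one piece changes its factor by at most $m^C\psi$, by \eqref{cell}. The marked pieces bound the product of the others by $\exp(-cK\psi_*/m^2)$. So the integral changes by $O_\prec(m^CK^{H-3})$. The data of different pieces are independent, and Burkholder's inequality gives
\[
\E[\ov\Psi\mid\cT]\prec m^CK(K\wedge M)K^{H-5/2}\le m^CM^\theta.
\]
This proves \eqref{goal}.
\end{proof}

\subsection*{The upper bounds}

\begin{proof}[Proof of the upper bound in Theorem \ref{T2}]
We have $Y^0\approx_\delta\sigma_0B$ with $\sigma_0^2\ge\omega/2$. The process $Y^{r+1}$ differs from the concatenation of $L$ copies of $Y^r$ by $L$ terms $\xi_Q\langle Q\rangle_t$ and by $\ov\Xi\prec Lm_r^H$. We may either discard $\ov\Xi$ or use Proposition \ref{Phide}. So Lemma \ref{Lind} applies with
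\[
\delta_0=\delta,\qquad\delta_{r+1}=L\delta+L\min(m_r^H,m^Cm_r^\theta).
\]
It gives
\begin{equation}\label{blocks}
Y^r\approx_{m^Cm_r^\theta}\sigma_rB,\qquad|\sigma_r-\sigma_R|\prec m^Cm_r^{\theta-1/2}.
\end{equation}

Put $\sigma_{(n)}^2=\sigma_R^2+\omega/2$. By \eqref{rep}, $\ov\cC\approx_{m^Cn^\theta}\sigma_{(n)}B$ on $[0,n]$. In particular,
\[
\big|(\Var(\cC_k)/k)^{1/2}-\sigma_{(n)}\big|\prec m^Cn^{\theta-1/2},\qquad n/2\le k\le n .
\]
For small $\varepsilon$ the right side is a negative power of $n$. Summing over dyadic scales shows that $\Var(\cC_k)/k$ has a limit $\sigma^2$, and that
\begin{equation}\label{sig}
|\sigma-\sigma_{(n)}|\prec m^Cn^{\theta-1/2}.
\end{equation}
Lemma \ref{Lres} gives $\sigma>0$. Thus $\ov\cC\approx_{m^Cn^\theta}\sigma B$. It remains to take $\varepsilon$ small and $H$ close to $\max(3-\rho,1/4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
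Let $n$ be a power of two. Apply the preceding constructions to the steps after time $n$, independently of the \emph{past} $(X_1,\dots,X_n)$. Put $\sigma_*^2=\sigma^2-\omega/2$, and let $M=m_r$ with $r<R$.

The difference between $Y^R$ and $Y^\oplus-\ov\Xi$ consists of terms $\xi_Q\langle Q\rangle_t$, and its norm $\|\cdot\|_M$ is $\prec\delta$. Apply Proposition \ref{Phide} with $r'=R$, and then \eqref{blocks} independently in each $r$-block. With \eqref{sig}, we obtain a Brownian motion $B^*$ such that
\[
\|Y^R-\sigma_*B^*\|_M\prec m^{C_1}M^\theta
\]
for some constant $C_1$. We sample $B^*$ given $Y^R$, independently of everything else.

Choose the smallest $M=m_r$ with $M^{2-2\theta}\ge nm^{2C_1+2}$. As $\theta<1/2$, we have $r<R$ for small $\varepsilon$. Let $\Lambda_1$ be the linear interpolation of $Y^R-\sigma_*B^*$ at multiples of $M$. Then
\[
\int(\Lambda_1')^2\prec(m_R/M)\,m^{2C_1}M^{2\theta-1}\le Lm^{-2}.
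\]

We must also account for the interaction with the past. Let $\Lambda_2$ be the linear interpolation, at multiples of $m$, of the centered version of
\[
t\longmapsto-\kappa\sum_{s\le n}\ \sum_{n<u\le n+t}G(\wS_u-S_s),
\]
where $\wS$ continues from $S_n$. By Lemma \ref{Lpot} with $k=m$, $\int(\Lambda_2')^2\prec m^{2H-1}$. Put $\Lambda=\Lambda_1+\Lambda_2$. By \eqref{rep} and Lemma \ref{Lres}, for $t\le n$,
\[
\ov\cC_{n+t}-\ov\cC_n=\sigma_*B^*_t+\sqrt{\omega/2}\,B'_t+\Lambda(t)+O_\prec(m^CM^\theta).
\]

Here $B'$ is independent of the past, $B^*$ and $\Lambda$. Given these, the Cameron--Martin formula and Pinsker's inequality show that the law of $B'+\Lambda/\sqrt{\omega/2}$ is within $C(\int(\Lambda')^2)^{1/2}$ of Wiener measure in total variation. By maximal coupling, this path equals a Brownian motion $B''$, independent of the past and of $B^*$, except with probability $O(n^{-c})$ for some $c=c(\varepsilon)>0$. Thus
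\[
B^{(n)}=\sigma^{-1}\big(\sigma_*B^*+\sqrt{\omega/2}\,B''\big)
\]
is a Brownian motion independent of the past, and
\begin{equation}\label{epoch}
\Prob\Big(\max_{t\le n}\big|\ov\cC_{n+t}-\ov\cC_n-\sigma B^{(n)}_t\big|>n^{\theta/(2-2\theta)+C\varepsilon}\Big)=O(n^{-c}).
\end{equation}

For $n=1,2,4,\dots$, sample $B^{(n)}$ from its conditional law given $X_1,\dots,X_{2n}$, using independent randomizations. Each $B^{(n)}$ is then independent of the earlier ones, so their concatenation is a Brownian motion. By \eqref{epoch} and the Borel--Cantelli lemma, the error is $O(n^{\theta/(2-2\theta)+C\varepsilon})$ almost surely. Finally, $\theta/(2-2\theta)\to\vartheta$ as $H\downarrow\max(3-\rho,1/4)$.
\end{proof}

\subsection*{The lower bounds}
For $\rho\ge11/4$, Theorem \ref{T1}(ii) is immediate: the increments of $\ov\cC_n$ are bounded and those of $B$ are not. Let $5/2<\rho<11/4$. This forces $\alpha<2$. Put $H_0=3-\rho\in(1/4,1/2)$.

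Fix $a\in(0,1)$, and let $M$ be a power of two with $n^a\le M\le n/2$. Put $N=\lfloor n/M\rfloor$ and
\[
I_j=((j-1)M,jM],\qquad D_j=\ov\cC(0,jM]-\ov\cC(0,(j-1)M].
\]

\begin{lemma}\label{Lcov}
Uniformly in $j<N$, $\E[D_jD_{j+1}]\ge M^{2H_0-o(1)}$. Moreover,
\[
\sum_{j<N}\big(D_jD_{j+1}-\E[D_jD_{j+1}]\big)\prec\sqrt N\,M+N\sqrt M .
\]
\end{lemma}

\begin{proof}
We start with the second claim. By Lemma \ref{Lgreen},
\[
D_j=\ov\cC(I_j)-\sum_k\ov\Gamma{}_j^{\,k}+O_\prec(1),
\]
where $k$ is dyadic and $\Gamma_j^k$ is the Green double sum, times $\kappa$, between $I_j$ and the $I_i$ with $k\le j-i<2k$. The remainder contributes $O_\prec(N\sqrt M)$. Each other term is $\prec\sqrt M$, and the sum of $|\ov\Gamma{}_j^{\,k}|$ over $k$ consecutive values of $j$ is $\prec(kM)^H$.

Expand $D_jD_{j+1}$. For each type of product let $k$ be the larger scale involved, with $k=1$ for two capacity terms. The sums over consecutive runs of $k$ indices are $\prec M\sqrt k$, and they form a sequence with bounded range of dependence. So the centered total is $\prec\sqrt N\,M$.

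For the first claim, let $T=\lceil n^\eta\rceil$ with $\eta>0$ small, and define $g$ by
\[
\hat g=\Big(\frac{1+\phi}2\Big)^T\frac1\psi .
\]
Then $g\ge0$ and $0\le G-g\le T\sum_{t<T}p_t$. By Lemma \ref{Lpot}, Lemma \ref{Lgreen} holds with $g$ in place of $G$ and with error $O_\prec(T^2)$. Write $g_{s,t}=g(S_t-S_s)$ and
\[
\Gamma^+=\sum_{u\le jM,\ v\in I_{j+1}}g_{u,v},\qquad
\Gamma^-=\sum_{0<s<t,\ t\in I_j}g_{s,t},\qquad
F^\circ=\cC(I_j)+\kappa\sum_{s<t\text{ in }I_j}g_{s,t}.
\]
Then $D_j=\ov F{}^\circ-\kappa\ov\Gamma{}^-+O_\prec(T^2)$. Since $\cC(I_{j+1})$ is independent of $D_j$,
\begin{equation}\label{split}
\E[D_jD_{j+1}]=\kappa^2\Cov(\Gamma^-,\Gamma^+)-\kappa\Cov(F^\circ,\Gamma^+)+O_\prec(T^2\sqrt M).
\end{equation}

By repeated halving, $\ov F{}^\circ=\sum_Q\ov\zeta_Q$ over dyadic $Q\subset I_j$, where $\zeta_Q\prec T^2$ depends only on the steps in $Q$. If $Q\subset(u,v]$ and $|Q|\le(v-u)/2$, then by \eqref{heat},
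\[
\Cov(\zeta_Q,g_{u,v})=\int\hat g\,\phi^{v-u-|Q|}\Cov\big(\zeta_Q,\cos(\lambda\cdot X(Q))-1\big)\prec T^2|Q|(v-u)^{H-3}.
\]
Only $O(\log n)$ other $Q$ meet $(u,v]$, and each contributes $O_\prec(T^2\E g_{u,v})$. Therefore
\[
\Cov(F^\circ,\Gamma^+)\prec T^2\sum_{u,v}(v-u)^{H-2}\le CT^2M^H .
\]

Now suppose that $(s,t]$ and $(u,v]$ share $q\ge1$ steps; if they share none, $g_{s,t}$ and $g_{u,v}$ are independent. Use primes for evaluation at a second frequency $\lambda'$. Then
\[
\Cov(g_{s,t},g_{u,v})=\iint\hat g\hat g'\,\phi^{t-s-q}\phi'^{\,v-u-q}\Big(\frac{\phi(\lambda+\lambda')^q+\phi(\lambda-\lambda')^q}2-(\phi\phi')^q\Big).
\]
Up to a negligible error we may restrict to $\psi,\psi'\le1/8$. There, all the values of $\phi$ in this formula are positive, by \eqref{cos}. Put
\[
\mathcal J=\E\big[(1-\cos(\lambda\cdot X_1))(1-\cos(\lambda'\cdot X_1))\big]\ge0 .
\]
The average of $\phi(\lambda\pm\lambda')$ is $\phi\phi'+\mathcal J-\psi\psi'$. By convexity of $x^q$, the covariance is at least
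\[
q\iint_{\psi,\psi'\le1/8}\hat g\hat g'\,\phi^{t-s-1}\phi'^{\,v-u-1}(\mathcal J-\psi\psi'),
\]
up to a negligible error. The part with $\psi\psi'$ has size at most $C(t-s)^{H-2}(v-u)^{H-3}$. For given $u,v$ there are at most $v-u$ relevant values of $t$, so its total is $O(M^H)$.

The part with $\mathcal J$ is non-negative, so we may discard some of it. Keep $s,u$ in the first quarter of $I_j$, and $t$ in its last quarter. This leaves at least $cM^4$ quadruples, with $q\ge M/2$. Keep $\lambda,\lambda'$ in a ball $\mathcal B$ of radius $c/b(M)$, on which $\psi\le C/M$ by \textbf A. There $\hat g\ge cM$, and the powers of $\phi$ are bounded below. As $\alpha<2$, we have $\Prob(|X_1|>b(M))\ge c/M$, and so
\[
\iint_{\mathcal B\times\mathcal B}\mathcal J=\E\Big(\int_{\mathcal B}(1-\cos(\lambda\cdot X_1))\Big)^2\ge c\,b(M)^{-2d}M^{-1}.
\]
Altogether,
\[
\Cov(\Gamma^-,\Gamma^+)\ge cM^6b(M)^{-2d}-O(M^H)=M^{2H_0+o(1)}.
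\]
Since $2H_0>1/2$, this term dominates in \eqref{split} when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{T1} and \ref{T2}]
For a Brownian motion $B$ put $\Delta_n=1+\max_{k\le n}|\ov\cC_k-\sigma B_k|$, and let $D_j'$ be the increment of $\sigma B$ over $I_j$. Then $|D_j-D_j'|\le2\Delta_n$.

For Theorem \ref{T2}, take $M\in(n/4,n/2]$. Since $\E[D_1'D_2']=0$, Lemma \ref{Lcov} gives
\[
M^{2H_0-o(1)}\le C\big(\|\Delta_n\|_2\sqrt M+\|\Delta_n\|_2^2\big).
\]
Thus $\|\Delta_n\|_2\ge n^{2H_0-1/2-o(1)}$, and $2H_0-1/2=11/2-2\rho$.

For Theorem \ref{T1}(ii), let $0<\gamma<\vartheta=(2H_0-1/2)/(3-4H_0)$. Choose $a<1/(3-4H_0)$ with $\gamma<a(2H_0-1/2)$, and take $M$ of order $n^a$. Then $NM^{2H_0}$ exceeds $\sqrt N\,M$, $N\sqrt M\,n^\gamma$ and $Nn^{2\gamma}$ by a positive power of $n$. By Lemma \ref{Lcov}, with probability tending to one,
\[
\sum_{j<N}D_jD_{j+1}\ge NM^{2H_0-o(1)} .
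\]
On the other hand, $\sum_jD_j'D_{j+1}'\prec\sqrt N\,M$. On the event $\{\Delta_n\le n^\gamma\}$ the two sums differ by $O_\prec(N\sqrt M\,n^\gamma+Nn^{2\gamma})$. Hence $\Prob(\Delta_n\le n^\gamma)\to0$. This holds for every $\gamma<\vartheta$, which proves (ii).
\end{proof}

\section{The Cardinality Process}\label{S3}

In this section $(2-\rho)_+<H<1/2$. We use two known facts. First, $\Var(|\cR_n|)/n\to\tilde\sigma^2>0$ by \cite[Theorem 4.4]{LGR}. Second, by \cite[Lemma 3.1]{CSS}, the ranges on adjacent intervals $I,J$ have $O_\prec(\min(|I|,|J|)^H)$ common points. In particular \eqref{mom} holds for the cardinality.

\begin{proof}[Proof of Theorem \ref{T3}]
Define $L$, $m$ and $\delta$ as before, with $\max(H,1/4)$ in place of $H$. Let $Y^r$ be the centered cardinality on $[0,m_r]$. As in the first step of Proposition \ref{Pnoise}, \eqref{mom} and the Skorohod embedding give $Y^0\approx_\delta\sigma_0B$ with $\sigma_0\ge c$. Lemma \ref{Lind} applies with $\delta_{r+1}=\delta+Lm_r^H$. Identifying the constant as in \eqref{sig}, we obtain
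\[
Y^r\approx_{m^Cm_r^H}\tilde\sigma B .
\]

Divide $(n,2n]$ into blocks of length $M=m_r$, and make this coupling independently in each block, with Brownian motions $B_j$. Intersections with all earlier parts of the walk add $O_\prec(M^H)$ in each block. So the increments of the centered cardinality within block $j$ are those of $\tilde\sigma B_j$, up to $O_\prec(m^{C_1}M^H)$ for some $C_1$. Let $e_j$ be this error at the end of block $j$, and $e_0=0$.

Let $\widetilde Y$ be the concatenation of the paths $\tilde\sigma B_j$, with the constant drift $e_{j-1}/M$ added on block $j$. It stays within $O_\prec(m^{C_1}M^H)$ of $\ov{|\cR_{n+t}|}-\ov{|\cR_n|}$. The drift on block $j$ is determined by variables independent of $B_j$. Hence the relative entropy of the law of $\widetilde Y$ given $(X_1,\dots,X_n)$, with respect to the law of $\tilde\sigma B$, has mean at most
\[
\sum_j\frac{\E e_j^2}{2\tilde\sigma^2M}\prec nm^{2C_1}M^{2H-2}.
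\]
Choose the smallest $M=m_r$ with $M^{2-2H}\ge nm^{2C_1+1}$. Pinsker's inequality and maximal coupling give the analogue of \eqref{epoch}, with exponent $H/(2-2H)+C\varepsilon$. We conclude as in the proof of Theorem \ref{T1}(i), taking $H$ close to $(2-\rho)_+$.
\end{proof}

\section{Appendix: Gaussian Couplings}\label{S4}

Fix any norm on $\mathbb R^N$. For a random vector, $\|\cdot\|_p$ denotes the $L^p$ norm of its norm, and $W_p$ is the corresponding Wasserstein distance. Let $p\ge2$.

We use the superposition principle \cite[Theorem 8.2.1]{AGS}. Suppose that a weakly continuous family of laws $(\mu_\tau)_{0\le\tau\le1}$ satisfies
\[
\frac d{d\tau}\int\varphi\,d\mu_\tau=\int\nabla\varphi\cdot v_\tau\,d\mu_\tau
\]
for all test functions $\varphi$, with $\int_0^1\!\int|v_\tau|^q\,d\mu_\tau\,d\tau<\infty$ for some $q>1$. Then the $\mu_\tau$ are the marginals of a random integral curve of $v$. Consequently,
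\[
W_p(\mu_0,\mu_1)\le\int_0^1\|v_\tau\|_{L^p(\mu_\tau)}\,d\tau .
\]

Given a centered Gaussian law $\mathbf g$, we say that a vector field $w$ \emph{represents} $f$ if $\int f\varphi\,d\mathbf g=\int w\cdot\nabla\varphi\,d\mathbf g$ for all test functions. Part (b) of the next lemma is the inequality of \cite{Pey,Led}.

\begin{lemma}\label{Ltrans}
\begin{enumerate}
\item[(a)] If $Z'\in L^p$, then $W_p(Z,Z+Z')\le\sup_{\tau\in[0,1]}\|\E[Z'\mid Z+\tau Z']\|_p$.
\item[(b)] If $D$ is a probability density with respect to $\mathbf g$ and $w$ represents $D-1$, then $W_p(D\mathbf g,\mathbf g)\le p\|w\|_{L^p(\mathbf g)}$.
\item[(c)] Every centered $f\in L^p(\mathbf g)$ is represented by a field whose Cameron--Martin norm has $L^p$ norm at most $\frac\pi2\|f\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the velocity of the law of $Z+\tau Z'$ is the stated conditional expectation. For (b), take $\mu_\tau=(1-\tau+\tau D)\mathbf g$ and $v_\tau=w/(1-\tau+\tau D)$. Then $\|v_\tau\|_{L^p(\mu_\tau)}\le(1-\tau)^{1/p-1}\|w\|_p$, and the integrability condition holds for $q<2$.

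For (c), we may assume that $\mathbf g$ is standard. Take $w=\int_0^\infty\nabla P_tf\,dt$, where $P_t$ is the Ornstein--Uhlenbeck semigroup. Mehler's formula gives
\[
|\nabla P_tf|\le e^{-t}(1-e^{-2t})^{-1/2}(P_tf^2)^{1/2},
\]
and the bound follows by integration.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lgauss}]
We use the uniform norm on paths. By scaling, $v=1$. We may assume that $L$ is large in terms of $p$, as the claim is otherwise trivial.

\smallskip
\emph{Step 1: the linear part.}
Put $e_j'=(e_j-a_jg_j)/(1+a_j)$. Then
\[
\E e'_j=\E[e_j'g_j]=0,\qquad|e_j'|\le2\Delta(1+|g_j|).
\]
Consider the path built from the pairs $(B_j,e_j')$, and multiply its increments in block $j$ by $1+a_j$. This linear map has norm at most $1+2L\Delta\le2$. The image agrees with the given path at the ends of blocks, and is within $C_p\Delta L^{1/p}$ of it in $L^p$. So it suffices to couple the path built from $(B_j,e_j')$ with Brownian motion.

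\smallskip
\emph{Step 2: removing the jumps in stages.}
Delete the last jump. Suppose that the blocks whose indices are multiples of $2^{i+1}$ carry no jump. Pair each block $j$ which is an odd multiple of $2^i$ with block $j+2^i$. Replace the jump $e_j'$ by a linear drift of total size $e_j'$ on the partner block. At any time at most one jump is affected, so this costs $C_p\Delta L^{1/p}$.

The concatenation of the paired blocks is independent of the remaining blocks. We show below that it is within $C_p\Delta L^{1/p}\log L$ of Brownian motion in $W_p$. Reinserting the remaining blocks does not change the distance. After this stage all multiples of $2^i$ carry no jump, so $\log_2L$ stages finish the proof.

\smallskip
\emph{Step 3: the paired blocks.}
Relabel the pairs by $j=1,\dots,N$, where $N\le L$ is a power of two. Let $\mathbf g$ be the law of the Brownian path on these pairs, and let $g_j,g_j'$ be its increments over the two blocks of pair $j$. Under $\mathbf g$, sample $e_j'$ from its conditional law given the first block. By the Cameron--Martin formula, the path with drifts has density
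\[
D=\E\Big[\exp\sum_j\big(e_j'g_j'-\tfrac12e_j'^2\big)\Bigm|\text{path}\Big]=1+\sum_jf_j+f_*,
\]
where $f_j=\E[e_j'\mid\text{path}]\,g_j'$. Taylor's formula gives $\|f_*\|_p\le C_pL^2\Delta^2$, and $f_*$ is centered. By Lemma \ref{Ltrans}(c), $f_*$ is represented by a field with
\[
\|w\|_p\le C_pL^{5/2}\Delta^2\le C_p\Delta.
\]

We have $\|f_j\|_p\le C_p\Delta$. By Step 1, $f_j$ is orthogonal to all polynomials of degree at most two in $g_j+g_j'$. For a dyadic set $J$ of $\ell$ pairs, let $g_J$ be the total increment over $J$, and put
\[
f_J=\sum_{j\in J}\E[f_j\mid g_J].
\]
Conditioning on $g_J$ acts on functions of $g_j+g_j'$ as $P_t$ with $e^{-t}=\ell^{-1/2}$. The Hermite components of degree at most two vanish, so hypercontractivity gives $\|\E[f_j\mid g_J]\|_p\le C_p\Delta\ell^{-3/2}$. Therefore
\[
\|f_J\|_p\le C_p\Delta\ell^{-1/2}.
\]

With $J^-,J^+$ the two halves of $J$, we have
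\[
\sum_jf_j=\sum_j\big(f_j-f_{\{j\}}\big)+\sum_{|J|\ge2}\big(f_{J^-}+f_{J^+}-f_J\big)+f_{\{1,\dots,N\}} .
\]
The bracket belonging to $J$ depends only on the increments in $J$, and is centered given $g_J$. Apply Lemma \ref{Ltrans}(c) to the Brownian bridge on $J$, conditionally on $g_J$. The bracket is then represented by a field $w_J$ whose values are paths vanishing outside $J$. On $\ell$ pairs, the uniform norm is at most $\sqrt{2\ell}$ times the Cameron--Martin norm. So $\|w_J\|_p\le C_p\Delta$. The last term is centered, and it satisfies the same bound by Lemma \ref{Ltrans}(c) applied to the whole path.

The fields of a given dyadic level have disjoint supports, so their sum has norm at most $C_p\Delta L^{1/p}$. Summing over the levels and applying Lemma \ref{Ltrans}(b) gives the bound required in Step 2.
\end{proof}

\end{document}
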